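\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\NS}{NS}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{subs}[section]{}

\title[Failure of purity for smooth families]{Failure of purity for Calabi--Yau and canonically polarized varieties}
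\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth family of Calabi--Yau varieties, or of canonically polarized varieties, need not extend smoothly across a point of a regular surface. This is shown in every dimension $n\geq 4$ and in every characteristic, by means of the cone over the Grassmannian of lines in $\bP^4$.
\end{abstract}

\maketitle

\begin{subs}\label{subsIntro}
Let $S$ be a regular scheme and let $U\subset S$ be an open subset whose complement has codimension at least two. A class of smooth projective varieties satisfies {\it purity} for $(S,U)$ if every smooth projective morphism $X\to U$ with geometric fibers in the class is the restriction of a smooth projective morphism to $S$. In other words, a family of such varieties that does not degenerate along a divisor does not degenerate at all.

In relative dimension zero this is the Zariski--Nagata theorem. Moret-Bailly proved purity for curves of genus at least two, \cite{MB}, and de Jong and Oort gave a version for stable curves, \cite{dJO}. Grothendieck proved purity for abelian schemes in characteristic zero, \cite{Gro}. For abelian schemes it can fail in positive and in mixed characteristic, see \cite{Gro, dJO, VZ}. Vasiu formulated the purity property for an arbitrary class of polarized varieties in \cite{Vas}.

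The natural classes to consider in higher dimension are the varieties with ample canonical bundle and the Calabi--Yau varieties. Like curves and polarized abelian varieties, they have separated moduli spaces once polarized. Monodromy gives no obstruction, since the local systems of cohomology extend from $U$ to $S$. As far as we know, the purity problem has remained open for both classes, even over $\bC$.

We answer it in the negative for both classes and in all dimensions $n\geq 4$, see Theorem \ref{main}. The failure persists after any proper surjective base change. It comes from boundary components of codimension three in the moduli spaces, see Theorem \ref{moduli}. We do not treat the dimensions $n=2,3$.
\end{subs}

\begin{subs}\label{subsDef}
Let $X$ be a smooth connected projective variety of dimension $n$ over an algebraically closed field. It is {\it canonically polarized} if $\omega_X$ is ample. It is {\it Calabi--Yau} if $\omega_X\cong\cO_X$ and $H^i(X,\cO_X)=0$ for $0<i<n$. A variety is {\it ruled} if it is birational to $W\times\bP^1$ for some variety $W$.

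We will test whether a family extends by restricting it to discrete valuation rings.

\begin{df}
Let $R$ be a noetherian local ring, $U\subset\Spec R$ an open subset, and $X\to U$ a smooth projective morphism. An {\it arc} is a local homomorphism $R\to V$ to a discrete valuation ring such that the generic point $\Spec K$ of $\Spec V$ maps to $U$. We say that $X$ has {\it good reduction} along the arc if $X_K$ is the generic fiber of a smooth projective $V$-scheme. Otherwise $X$ has {\it bad reduction} along the arc.
\end{df}

The smooth model is not required to be compatible with a given polarization, and its special fiber is not required to belong to a given class. The composition of an arc with an extension of discrete valuation rings is again an arc. Hence bad reduction along all arcs also excludes potentially good reduction.
\end{subs}

\begin{subs}\label{subsMain}
The main theorem says that any closed subset defined by three equations is a locus of bad reduction.

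\begin{thm}\label{main}
Let $R$ be a noetherian local ring with infinite residue field, let $a_1,a_2,a_3$ be elements of its maximal ideal, and let $U\subset \Spec R$ be the complement of their common zero locus. For every $n\geq 4$ there is a smooth projective family of Calabi--Yau $n$-folds over $U$ that has bad reduction along every arc. The same holds for canonically polarized $n$-folds.
\end{thm}

\begin{cor}\label{corPurity}
Let $S$ be the spectrum of a regular local ring of dimension two or three with infinite residue field, and let $U$ be the complement of the closed point. For $n\geq4$, purity for $(S,U)$ fails for Calabi--Yau $n$-folds and for canonically polarized $n$-folds. Moreover, the family can be chosen so that, for every proper surjective morphism $S'\to S$ with $S'$ integral, the pull-back of its generic fiber has no smooth projective model over $S'$.
\end{cor}

Over $\bC$ we can describe the moduli space near the degenerate fiber.

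\begin{thm}\label{moduli}
For each of the two classes there is a normal complex projective fourfold $X_0$ with the following properties. The Kuranishi space of $X_0$ is smooth. The points over which the Kuranishi family has a singular fiber form a submanifold of codimension three through the base point. All the other fibers belong to the given class.
\end{thm}

The Teichm\"uller spaces of curves are Stein manifolds, by Bers and Ehrenpreis \cite{BE}. The next statement shows that this does not carry over to higher dimension. By a marking we mean a discrete structure that is transported along paths in smooth families, such as a basis of the cohomology, or an isotopy class of diffeomorphisms with a fixed manifold.

\begin{cor}\label{corStein}
For each of the two classes and each $n\geq 4$, there is a smooth projective family of $n$-folds in the class over a punctured ball $B\setminus\{0\}\subset\bC^3$ which is not the restriction of a smooth, locally projective, analytic family over $B$. In particular, a fine moduli space for the marked polarized manifolds of this deformation type cannot be a Stein manifold.
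\end{cor}

\begin{rem}\label{remEarlier}
A related question is whether the discriminant of a {\it given} flat morphism is a divisor. Dolgachev studied it for families of curves, \cite{Dol}. Mumford answered it negatively in higher dimension, using the hyperplane sections of a variety whose dual is not a hypersurface, \cite{Mum}. We owe to this example the idea of using such a variety. Another counterexample, due to Koll\'ar and recorded in \cite{dJ}, is obtained by contracting a curve in one fiber of a smooth family of Hirzebruch surfaces.

Neither example decides the problem of Section \ref{subsIntro}. In both of them the fibers are uniruled, and the second one has a smooth model by construction. We apply instead the method of sweeping out the cone, see \cite{Pin}, in three directions at once. The resulting morphism fails to be smooth at a single point, and this allows us to make the canonical class trivial or ample by a branched cover without creating a divisor in the discriminant.
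\end{rem}
\end{subs}

\begin{subs}\label{subsNot} {\bf Notations.}
Let $G\subset\bP^9_\bZ$ be the Grassmannian of two-dimensional subspaces of a five-dimensional space, with Pl\"ucker coordinates $p=(p_{ij})_{1\leq i<j\leq 5}$. Its affine cone $C\subset\bA^{10}_\bZ$ is defined by five quadrics, the $4\times 4$ Pfaffians of the alternating matrix $(p_{ij})$. The cone is flat over $\bZ$, and over any field it is Cohen--Macaulay of dimension $7$, see \cite{Hoc}. Over an algebraically closed field we have $\omega_G\cong\cO(-5)$ and $b_2(G)=1$. Betti numbers refer to $\ell$-adic cohomology, with $\ell$ a prime invertible on the base.

We fix the three linear forms
\[
\lam_1:=p_{14}+p_{23},\qquad \lam_2:=p_{15}+p_{24},\qquad \lam_3:=p_{25}+p_{34},
\]
and write $\lam=(\lam_1,\lam_2,\lam_3)\colon C\to\bA^3$.

\begin{df}\label{defD}
Let $\cD\subset\bP^{10}\times\bA^3$ be the closed subscheme
\[
\cD:=\{([x_0:p],a)\ |\ p\in C,\ \lam_i(p)=a_ix_0 \mbox{ for } i=1,2,3\}.
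\]
We denote by $D_a$ its fiber over $a\in\bA^3$, and by $v$ the point $[1:0]$ of $D_0$.
\end{df}
\end{subs}

\begin{subs}\label{subsD}
This section describes the fibers of $\cD\to\bA^3$ over an algebraically closed field $k$ of arbitrary characteristic.

\begin{lem}\label{lemSmooth}
The morphism $\lam\colon C_k\setminus\{0\}\to\bA^3_k$ is smooth.
\end{lem}
\begin{proof}
Let $y\in k^3$ be non-zero. The linear form $\sum y_i\lam_i$ on $\bigwedge^2k^5$ is an alternating form $\varphi$ on $k^5$. Its Pfaffians on the index sets $\{1,2,3,4\}$, $\{2,3,4,5\}$ and $\{1,2,4,5\}$ are
\[
y_1^2,\qquad y_3^2,\qquad y_2^2-y_1y_3.
\]
They do not all vanish. Hence $\varphi$ has rank four, and its kernel is a line.

The variety $C_k\setminus\{0\}$ is smooth, and its tangent space at $u\wedge u'$ is $u\wedge k^5+u'\wedge k^5$. If $\varphi$ vanished on this space, the independent vectors $u$ and $u'$ would both lie in the kernel of $\varphi$. Thus the differential of $\lam$ is everywhere surjective.
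\end{proof}

\begin{lem}\label{lemD}
The morphism $\cD\to\bA^3_\bZ$ is flat, and for $a\in k^3$ the following hold.
\begin{enumerate}
\item[(i)] $D_a$ is a normal integral fourfold, and $H^i(D_a,\cO(j))=0$ for $0<i<4$ and all $j$.
\item[(ii)] If $a\neq 0$, then $D_a$ is smooth, $\omega_{D_a}\cong\cO(-3)$, and $b_2(D_a)=1$.
\item[(iii)] The singular locus of $D_0$ is $\{v\}$. The blow-up $\sigma\colon\widetilde D_0\to D_0$ of $v$ is smooth, and $\omega_{\widetilde D_0}\cong\sigma^*\cO(-3)\otimes\cO(E)$, where $E$ is the exceptional divisor.
\end{enumerate}
\end{lem}
\begin{proof}
Set $F:=G_k\cap\{\lam=0\}$. It is non-empty since $\dim G_k=6$, and it is a smooth threefold by Lemma \ref{lemSmooth}. By adjunction, $\omega_F\cong\cO(-2)$.

The four linear forms $x_0$ and $\lam_i-a_ix_0$ define the cone over $F$ inside $\bA^1\times C_k$, which has codimension four. Hence they form, in any order, a regular sequence in the graded Cohen--Macaulay ring $k[C][x_0]$. It follows that $\cD$ is cut out by a fiberwise regular sequence in a flat $\bA^3_\bZ$-scheme, so it is flat. It also follows that the homogeneous coordinate ring of $D_a$ is Cohen--Macaulay of dimension five. Therefore $D_a$ is connected and Cohen--Macaulay of dimension four, and the vanishing in (i) holds.

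The Cartier divisor $\{x_0=0\}$ of $D_a$ is $F$, so $D_a$ is smooth along it. Its complement is $\lam^{-1}(a)\subset C_k$, which is smooth away from the origin by Lemma \ref{lemSmooth}. Thus $D_a$ is smooth for $a\neq0$, and $D_0$ is smooth outside $v$. By Serre's criterion $D_a$ is normal, which completes (i).

Suppose $a\neq 0$. After an invertible linear substitution of the $\lam_i$ we may assume $a=(0,0,1)$. Eliminating $x_0=\lam_3$ identifies $D_a$ with $G_k\cap\{\lam_1=\lam_2=0\}$. The fivefold $G_k\cap\{\lam_1=0\}$ is also smooth, by Lemma \ref{lemSmooth}. Now (ii) follows from adjunction and the weak Lefschetz theorem, each applied twice.

The variety $D_0$ is the projective cone over $F$ with vertex $v$. Its affine part is defined by quadrics in $\{\lam=0\}\cong\bA^7$. So the Zariski tangent space at $v$ has dimension seven, and $v$ is singular. The blow-up is a $\bP^1$-bundle $\rho\colon\widetilde D_0\to F$ with disjoint sections $E$ and $H=\{x_0=0\}$, and $\rho^*\cO(1)\cong\cO(H-E)$. Its canonical class is $-E-H+\rho^*K_F=-3H+E$.
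\end{proof}
\end{subs}

\begin{subs}\label{subsX}
We now construct the families. Let $R$, $a_1,a_2,a_3$, $U$ and $n$ be as in Theorem \ref{main}. Write $S=\Spec R$, let $\kappa$ be the residue field, and let $\cD_S\to S$ be the pull-back of $\cD$ by $(a_1,a_2,a_3)\colon S\to\bA^3_\bZ$. It is smooth over $U$, and its closed fiber is the cone $D_0$ over $\kappa$.

Put $r:=n-4$. Put $\eps:=0$ in the Calabi--Yau case and $\eps:=1$ in the canonically polarized case. On $P:=\cD_S\times\bP^r$ consider the ample line bundle
\[
L:=\cO(3+\eps,\ r+1+\eps).
\]
Let $T\to P$ be the total space of $L$, and let $w$ be the tautological section of the pull-back of $L$ to $T$. For bihomogeneous polynomials $f$ and $g$ over $R$, with the bidegrees of $L$ and $L^2$ respectively, define
\begin{equation}\label{eqX}
\cX:=\{w^2+fw+g=0\}\subset T .
\end{equation}
The projection $\pi\colon\cX\to P$ is finite and flat, with $\pi_*\cO_\cX=\cO_P\oplus L^{-1}$. In particular $\cX$ is flat and projective over $S$. We denote by $q\colon\cX\to\cD_S$ the induced morphism.

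\begin{lem}\label{lemBertini}
One can choose $f$ and $g$ so that $q$ is smooth at every point of $q^{-1}(v)$, and $\cX\to S$ is smooth at every other point of the closed fiber.
\end{lem}
\begin{proof}
On $T_\kappa$ consider the linear system spanned by $w^2$, all $fw$, and all $g$, where now $f$ and $g$ have coefficients in $\kappa$. The sections $g$ have no common zero and they embed $P_\kappa$. If $\mu$ is a monomial with the bidegree of $L$, the ratio $\mu w/\mu^2$ is a fiber coordinate over $\{\mu\neq0\}$. So the system defines an immersion.

The parts of $T_\kappa$ over $D_0\setminus\{v\}$ and over $v$ are both smooth. By Bertini's theorem for immersions, valid in all characteristics \cite[Th\'eor\`eme 6.10]{Jou}, a general member cuts out a smooth divisor on each of them. As $\kappa$ is infinite, there is such a member defined over $\kappa$ in which $w^2$ has coefficient $1$. We lift its coefficients to $R$.

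The first assertion follows from the Jacobian criterion, since $T\to\cD_S$ is smooth. The second follows from the flatness of $\cX\to S$.
\end{proof}

From now on $f$ and $g$ are chosen as in Lemma \ref{lemBertini}.

\begin{prop}\label{propX}
The family $\cX\to S$ has the following properties.
\begin{enumerate}
\item[(i)] It is smooth over $U$.
\item[(ii)] Its geometric fibers over $U$ are Calabi--Yau $n$-folds if $\eps=0$, and canonically polarized $n$-folds if $\eps=1$. In both cases $H^i(\cO)=0$ for $0<i<n$.
\item[(iii)] Every geometric fiber $X_0$ over the closed point is normal, integral, singular, and not ruled.
\end{enumerate}
\end{prop}
\begin{proof}
Let $x\in\cX$ lie over $U$. By properness it specializes to a point $x'$ of the closed fiber. If $q(x')\neq v$, then $\cX\to S$ is smooth at $x'$, hence at $x$. If $q(x')=v$, then $q$ is smooth at $x'$, hence at $x$, and $\cD_S\to S$ is smooth at $q(x)$. This proves (i).

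Let $s$ be any geometric point of $S$. Lemma \ref{lemD} (i) and the K\"unneth formula give $H^i(P_s,L^{-1})=0$ for $i<n$. Therefore
\begin{equation}\label{eqCoh}
H^i(X_s,\cO)=H^i(D_s,\cO)\quad\mbox{ for } i<n,
\end{equation}
and $X_s$ is connected. Suppose that $s$ lies in $U$. Then $H^4(D_s,\cO)$ is dual to $H^0(D_s,\cO(-3))=0$, so the groups (\ref{eqCoh}) vanish for $0<i<n$. The canonical bundle of $T_s$ is the pull-back of $\omega_{P_s}\otimes L^{-1}$, and $X_s$ is the zero locus of a section of $L^2$. Hence
\begin{equation}\label{eqAdj}
\omega_{X_s}\cong\pi^*(\omega_{P_s}\otimes L)\cong\pi^*\cO(\eps,\eps),
\end{equation}
which proves (ii).

The fiber $X_0$ is smooth outside $q^{-1}(v)$, and it is smooth over $D_0$ along the non-empty set $q^{-1}(v)$. So it is normal and singular. Being connected, it is integral. For the same reasons, $\widetilde X_0:=X_0\times_{D_0}\widetilde D_0$ is a smooth projective variety birational to $X_0$. It is given by the equation (\ref{eqX}) over $\widetilde D_0\times\bP^r$. By Lemma \ref{lemD} (iii) and the computation (\ref{eqAdj}), its canonical bundle is the pull-back of $\cO(\eps,\eps)\otimes\cO(E)$, which has a non-zero section. A smooth projective ruled variety has no non-zero differential form of top degree, in any characteristic. Thus $X_0$ is not ruled.
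\end{proof}

The next lemma shows that, up to a multiple, every polarization of a smooth fiber comes from an ample line bundle on $\cX$.

\begin{lem}\label{lemPic}
Let $s$ be a geometric point of $U$ and let $A$ be an ample line bundle on $X_s$. There are positive integers $N,\alpha,\beta$ such that $A^N$ and $\pi^*\cO(\alpha,\beta)$ have the same class in $\NS(X_s)\otimes\bQ$.
\end{lem}
\begin{proof}
Since $X_s$ is integral, $g$ does not vanish identically on $P_s$. The map $\pi$ identifies the divisor $\{w=0\}$ of $X_s$ with the divisor $\Delta=\{g=0\}$ of $P_s$. Both divisors are ample, so their complements are smooth affine varieties of dimension $n$. As $2\leq n-2$, the weak Lefschetz theorem gives
\[
H^2(X_s,\bQ_\ell)\cong H^2(\Delta,\bQ_\ell)\cong H^2(P_s,\bQ_\ell).
\]
No smoothness of $\Delta$ is needed here. By Lemma \ref{lemD} (ii), $b_2(X_s)$ equals $1$ if $r=0$ and $2$ if $r>0$.

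The Picard number is at most $b_2$, and $\pi^*$ is injective on $\NS\otimes\bQ$. Hence $\NS(X_s)\otimes\bQ$ is spanned by $\pi^*\cO(1,0)$ and $\pi^*\cO(0,1)$. This gives the required equality with $N>0$ and $\alpha,\beta\in\bZ$. Intersecting with a curve in a fiber of $X_s\to\bP^r$ shows that $\alpha>0$. If $r>0$, intersecting with a curve in a fiber of $X_s\to D_s$ shows that $\beta>0$. If $r=0$, we may take $\beta=1$.
\end{proof}
\end{subs}

\begin{subs}\label{subsRecall}
Two known results will be needed. The first is Abhyankar's lemma on exceptional divisors.

\begin{thm}[\cite{Abh}; see {\cite[VI.1.2]{Kol}}]\label{thmAbh}
Let $Z\to Y$ be a proper birational morphism of integral schemes of finite type over a complete discrete valuation ring, with $Z$ normal and $Y$ regular. Then every exceptional prime divisor of $Z$ is ruled over its image.
\end{thm}

We use it as Matsusaka and Mumford do in \cite{MM}. We include the argument because one of our two special fibers is singular.

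\begin{prop}\label{propMM}
Let $V$ be a complete discrete valuation ring with algebraically closed residue field. Let $\cX$ and $\cY$ be flat projective $V$-schemes with the same geometrically connected generic fiber. Assume that $\cY$ is smooth over $V$, and that the special fiber $X_0$ of $\cX$ is normal, integral and not ruled. Assume also that there are ample line bundles $M$ on $\cX$ and $A$ on $\cY$ with the same class in $\NS\otimes\bQ$ of the geometric generic fiber. Then $\cX\cong\cY$ over $V$.
\end{prop}
\begin{proof}
The scheme $\cX$ is normal, being flat over $V$ with normal fibers. The special fiber $Y_0$ of $\cY$ is smooth and connected, hence integral. Let $Z$ be the normalization of the closure of the graph of $\cX\dashrightarrow\cY$. The maps $Z\to\cX$ and $Z\to\cY$ are isomorphisms over the generic points of $X_0$ and $Y_0$ respectively. By Theorem \ref{thmAbh}, the strict transform of $X_0$ in $Z$ is not exceptional over $\cY$, so it is the strict transform of $Y_0$. Thus $\cX$ and $\cY$ are isomorphic outside closed subsets of codimension at least two.

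Since $\cY$ is regular, $M$ determines a line bundle $M'$ on $\cY$. The $\ell$-adic Chern classes of $M'$ and $A$ agree on the geometric generic fiber. By smooth and proper base change they agree on $Y_0$. So $M'|_{Y_0}$ is numerically equivalent to an ample bundle and is therefore ample. It follows that $M'$ is ample on $\cY$. By normality, $H^0(\cX,M^m)=H^0(\cY,M'^m)$ for all $m\geq0$, compatibly with products. Taking $\Proj$ gives the isomorphism.
\end{proof}

The second result is used only for Theorem \ref{moduli}.

\begin{thm}[\cite{BuE}, \cite{Kle}]\label{thmPf}
Let $I\subset\bC[x]$ be an ideal of codimension three in a polynomial ring, generated by the $4\times4$ Pfaffians of an alternating $5\times 5$ matrix $\Phi_0$ of linear forms. The relations among these Pfaffians are generated by the rows of $\Phi_0$. Every graded flat deformation of $\bC[x]/I$ over $\bC[\eta]/(\eta^2)$ is defined by the Pfaffians of $\Phi_0+\eta\Phi_1$, for some alternating matrix $\Phi_1$ of linear forms.
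\end{thm}
\end{subs}

\begin{subs}\label{subsProofs}
The statements of Section \ref{subsMain} can now be proved.

\medskip
\noindent
{\bf Proof of Theorem \ref{main}.}
Let $X\to U$ be the restriction of the family $\cX\to S$ of Section \ref{subsX}. By Proposition \ref{propX}, it is smooth and projective with fibers in the required class.

Suppose that along some arc $R\to V$ it has a smooth projective model $\cY$. After a further base change we may assume that $V$ is complete with algebraically closed residue field. The special fiber $X_0$ of $\cX_V$ is then normal, integral and not ruled, by Proposition \ref{propX} (iii). Let $A$ be an ample line bundle on $\cY$. Lemma \ref{lemPic} gives $N,\alpha,\beta>0$ such that $A^N$ and the ample bundle $M=\pi^*\cO(\alpha,\beta)$ on $\cX_V$ have the same class on the geometric generic fiber. By Proposition \ref{propMM}, $\cX_V\cong\cY$. This is impossible because $X_0$ is singular. \hfill$\Box$

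\medskip
\noindent
{\bf Proof of Corollary \ref{corPurity}.}
Apply Theorem \ref{main} to generators $a_1,a_2,a_3$ of the maximal ideal, with $a_3=0$ if $\dim S=2$. Let $s'\in S'$ lie over the closed point of $S$. The noetherian local domain $\cO_{S',s'}$ is not a field, so it is dominated by a discrete valuation ring of its fraction field. This defines an arc. A smooth projective model over $S'$ would give good reduction along it. The case $S'=S$ is the failure of purity. \hfill$\Box$

\medskip
\noindent
{\bf Proof of Theorem \ref{moduli}.}
Let $X_0$ be the closed fiber of Section \ref{subsX} for $\kappa=\bC$ and $n=4$. Put $d:=3+\eps$ and $\cO_{X_0}(1):=\pi^*\cO(1)$. In coordinates $x=(x_0,\dots,x_7)$ on the linear span of $D_0$ we have
\[
D_0=\{x\in\bP^7\ |\ \Phi_0(x)\in C\},
\]
where the linear map $\Phi_0\colon\bC^8\to\bigwedge^2\bC^5$ kills $e_0=(1,0,\dots,0)$ and sends $\{x_0=0\}$ isomorphically onto $\{\lam=0\}$. Let $f_0,g_0$ be the polynomials defining $X_0$. Let $W$ be a small neighborhood of $(\Phi_0,f_0,g_0)$ in the vector space of triples $(\Phi,f,g)$, with $\Phi$ linear and $f,g$ forms in $x$ of degrees $d,2d$. Each triple defines a scheme $D_\Phi=\{\Phi(x)\in C\}\subset\bP^7$ and a double cover of it by the equation (\ref{eqX}).

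We first find the singular members of this family. The subspace $\Phi(\{x_0=0\})$ is the zero locus of a triple $\lam^\Phi$ of linear forms, which we choose holomorphic in $\Phi$ and equal to $\lam$ at $\Phi_0$. Set $a(\Phi):=\lam^\Phi(\Phi(e_0))\in\bC^3$. Varying $\Phi(e_0)$ shows that $a\colon W\to\bC^3$ is a submersion. The map $x\mapsto[x_0:\Phi(x)]$ identifies $D_\Phi$ with the variety $D_{a(\Phi)}$ of Definition \ref{defD}, formed with $\lam^\Phi$ in place of $\lam$. The only property of $\lam$ used in Section \ref{subsD} is that its non-zero linear combinations have rank four, and this is an open condition. So the family over $W$ is flat, and $D_\Phi$ is singular exactly when $a(\Phi)=0$.

The two smoothness properties in Lemma \ref{lemBertini} are open, and the family is proper. As in Proposition \ref{propX}, after shrinking $W$ the double cover is singular exactly when $D_\Phi$ is, and otherwise it belongs to the given class. Thus the singular members lie over the submanifold $a^{-1}(0)$, of codimension three.

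Next we show that every first-order deformation $X'$ of $X_0$ comes from $W$. By Lemma \ref{lemD} (i), $H^i(X_0,\cO(j))=0$ for $i=1,2$ and all $j$. Hence $\cO(1)$ lifts to $X'$, and $\bigoplus_{j\geq 0}H^0(X',\cO(j))$ is a graded flat deformation of
\[
\bigoplus_{j\geq0}H^0(X_0,\cO(j))=\bC[x,w]/(Q_1,\dots,Q_5,\ w^2+f_0w+g_0).
\]
Here $\deg w=d\geq3$ and the $Q_i$ are the Pfaffians of $\Phi_0$. Lift the generators and the six equations homogeneously. For reasons of degree, the lifts $Q_i'$ do not involve $w$, and the last equation has the form $w^2+fw+g$ up to a unit. By flatness the linear relations among the $Q_i$ lift. The lifted relations have degree $3<2d$, so they involve only the $Q_i'$, with coefficients linear in $x$. By Theorem \ref{thmPf}, the $Q_i'$ therefore define a flat deformation of $\bC[x]/(Q_1,\dots,Q_5)$, and this is given by a deformation of $\Phi_0$.

So the Kodaira--Spencer map of the family over the manifold $W$ is surjective. It follows that the Kuranishi space of $X_0$ is smooth and that the classifying map from $W$ is a submersion. The inverse image of the locus of singular fibers is $a^{-1}(0)$. Hence this locus is a submanifold of codimension three. \hfill$\Box$

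\medskip
\noindent
{\bf Proof of Corollary \ref{corStein}.}
In Section \ref{subsX} take for $R$ the local ring of $\bA^3_\bC$ at the origin, with coordinates $a_1,a_2,a_3$, and choose $f$ and $g$ with constant coefficients. Then (\ref{eqX}) defines a flat family with normal fibers over a small ball $B$, smooth over $B^*=B\setminus\{0\}$. Its total space $\cX_B$ is normal.

Suppose that $\cY\to B$ is a smooth extension of $\cX_{B^*}$ with a relatively ample line bundle $A$, shrinking $B$ if necessary. By Lemma \ref{lemPic} there are $N,\alpha,\beta>0$ such that $A^N$ and $M=\pi^*\cO(\alpha,\beta)$ have the same integral Chern class on one fiber over $B^*$, hence on all of them. As $H^1(\cO)=0$ on these fibers, the two bundles differ by a line bundle from $B^*$. That bundle is trivial, since $H^1(B^*,\cO)=H^2(B^*,\bZ)=0$ for a ball of dimension three. By the Riemann extension theorem, the graded algebras of direct images of the powers of $M$ and of $A^N$ agree on $B$. Therefore $\cX_B\cong\cY$ over a neighborhood of $0$, a contradiction.

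Finally, $B^*$ is simply connected, so the family over it can be marked. It is then induced by a holomorphic map from $B^*$ to the fine moduli space. If that space were a Stein manifold, the map would extend to $B$ by Hartogs' theorem, and the universal family would give a smooth extension. \hfill$\Box$
\end{subs}

\begin{subs}
Two examples illustrate the range of the construction.

\begin{example}
Let $\Lambda$ be the ring of Witt vectors of an algebraically closed field of characteristic $\mathsf p>0$. Take $R=\Lambda[[t]]$, $(a_1,a_2,a_3)=(\mathsf p,t,0)$, $n=4$ and $\eps=0$. The family is given in $\bP(1^{11},3)$ by the five Pl\"ucker quadrics and the equations
\[
p_{14}+p_{23}=\mathsf p\,x_0,\quad p_{15}+p_{24}=t\,x_0,\quad p_{25}+p_{34}=0,\quad w^2+fw+g=0,
\]
where $f$ is a cubic and $g$ is a sextic, both general modulo $(\mathsf p,t)$. All fibers but the closed one are smooth Calabi--Yau fourfolds. Along any arc the $\ell$-adic cohomology is unramified, by the Zariski--Nagata theorem. Nevertheless, along no arc is there a smooth projective model.
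\end{example}

\begin{example}
Over $\bC$ the missing locus can have codimension five. Replace $G$ by the ten-dimensional spinor variety in $\bP^{15}$. It is arithmetically Cohen--Macaulay and defined by quadrics, it has $\omega\cong\cO(-8)$ and $b_2=1$, and its dual variety has codimension five, see \cite{Ein}. The last property says that Lemma \ref{lemSmooth} holds for five general linear forms.

The proof of Lemma \ref{lemD} uses nothing else. It now gives sixfolds $D_a$, $a\in\bC^5$, with $\omega_{D_a}\cong\cO(-4)$ for $a\neq0$ and $K_{\widetilde D_0}=-4H+2E$. Section \ref{subsX} and the proof of Theorem \ref{main} then apply with $r=n-6$ and $L=\cO(4+\eps,r+1+\eps)$. Hence, for local $\bC$-algebras and $n\geq6$, Theorem \ref{main} holds with five elements $a_1,\dots,a_5$ in place of three.
\end{example}
\end{subs}

\end{document}
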